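\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{\textbf{Remark}}

\def\BA{\mathbf{Bad}}
\def\BArs{\mathbf{Bad}(r,s)}
\def\C{\mathbf{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Badly approximable matrices on a vertical Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prescribe some entries of an $m\times n$ matrix and let the others vary in Cantor sets. For arbitrary weights and a large class of patterns of prescribed entries, including all submatrices, we show that the natural necessary condition already forces the badly approximable completions to have full dimension. The $1\times2$ case is the theorem of Badziahin--Pollington--Velani and Nesharim on vertical lines. For $n\times n$ matrices with equal weights we determine exactly the patterns for which this is true: no $k\times l$ submatrix with $k+l\geq n+3$ may contain exactly one free entry. In particular, every square matrix can be made badly approximable by changing its diagonal. In the opposite direction, we construct a $3\times3$ matrix which is badly approximable after adding $y$ to its first entry if and only if $y$ is rational.
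\end{abstract}

\section{Introduction}\label{intro}
Write $[m]=\{1,\dots,m\}$, and let $r\in\R^m$, $s\in\R^n$ satisfy
\begin{equation}\label{rs}
r_a,s_b>0,\qquad r_1+\dots+r_m=s_1+\dots+s_n=1.
\end{equation}
We speak of \emph{equal weights} if $r_a=1/m$ and $s_b=1/n$ for all $a,b$. For $A\subseteq[m]$ put $r(A)=\sum_{a\in A}r_a$, and define $s(B)$ likewise.

\begin{defn}[Badly approximable matrices with weights $(r,s)$]
$\BArs$ is the set of real $m\times n$ matrices $X$ for which
\begin{equation}\label{bad}
\inf_{p\in\Z^m,\ q\in\Z^n\setminus\{0\}}\ \max_a|(Xq+p)_a|^{1/r_a}\cdot\max_b|q_b|^{1/s_b}>0.
\end{equation}
\end{defn}
\noindent
For $m=1$, $n=2$, $s=(i,j)$ this is the set $\BA(i,j)$ of Schmidt's conjecture. Badziahin, Pollington and Velani \cite{BPV} settled that conjecture by working on a vertical line, and Nesharim \cite{N} replaced the line by a fractal inside it. Recall that a measure $\mu$ satisfies a \emph{power law} with exponent $\beta>0$ if $\mu(B(x,\rho))\asymp\rho^\beta$ for $x\in\supp\mu$ and $0<\rho<1$.

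\begin{thm}[Nesharim]\label{old}
Let $i,j>0$, $i+j=1$, and assume
\begin{equation}\label{theta}
\inf_{q\geq1}q^{1/i}\dist(q\theta,\Z)>0.
\end{equation}
If $\C\subseteq\{\theta\}\times[0,1]$ is the support of a measure satisfying a power law, then $\dim(\BA(i,j)\cap\C)=\dim\C$.
\end{thm}
\noindent
Without (\ref{theta}) the line misses $\BA(i,j)$. So the badly approximable points of a vertical line are either absent or abundant, and an explicit condition decides which.

Under (\ref{theta}) these points form a winning set \cite{An}, and even an absolute winning set \cite[Appendix B]{N}. Other lines in the plane were treated by An, Beresnevich and Velani \cite{ABV}. Datta and Shao \cite{DS} recently treated affine subspaces of $\R^n$, under a strict inequality for a Diophantine exponent. All these results concern vectors. In the whole space of matrices, $\BArs$ is hyperplane absolute winning (HAW) in the sense of \cite{BFKRW}. This is due to Beresnevich, Nesharim and Yang \cite{BNY1} for vectors and to Wu \cite{Wu} in general.

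Here we ask what becomes of Theorem~\ref{old} when any set of entries of a matrix is fixed. A \emph{pattern} is a proper subset $P\subset[m]\times[n]$. Its elements are the \emph{prescribed} entries, and those of its complement $F$ are the \emph{free} entries. For $\theta\in\R^P$, the set of \emph{completions} of $\theta$ is
$$\Theta=\theta+\R^F.$$
A \emph{rectangle} is a nonempty set $A\times B\subseteq P$, and its \emph{size} is $r(A)+s(B)$. The following condition replaces (\ref{theta}).

\begin{defn}[Admissibility]\label{admDef}
$\theta$ is \emph{admissible} if there is $c>0$ such that for every rectangle $A\times B$ and every $t\geq0$, all nonzero subgroups of the lattice
$$\Big\{\Big(\big(e^{r_at}(p_a+\textstyle\sum_{b\in B}\theta_{ab}q_b)\big)_{a\in A},\ \big(e^{-s_bt}q_b\big)_{b\in B}\Big):p\in\Z^A,\ q\in\Z^B\Big\}$$
have covolume at least $ce^{-(1-r(A))t}$ in their span.
\end{defn}
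\noindent
When whole columns are prescribed, $P=[m]\times B$, this says that (\ref{bad}) holds for the vectors $q$ supported on $B$. In the situation of Theorem~\ref{old} it is therefore (\ref{theta}). For matrices the shape of the pattern matters too.

\begin{defn}[Light patterns]
A \emph{corner} consists of a free entry $(a,b)$ and sets $A\subseteq[m]\setminus\{a\}$, $B\subseteq[n]\setminus\{b\}$, possibly empty, such that $(a,b)$ is the only free entry of $(A\cup\{a\})\times(B\cup\{b\})$. Its \emph{size} is $r(A)+s(B)$. A pattern is \emph{light} if all its corners have size less than $1$, or if the weights are equal and all its corners have size at most $1$.
\end{defn}
\noindent
If $P$ is a single rectangle, or a block diagonal union of rectangles, then every corner has $A=\varnothing$ or $B=\varnothing$. Such patterns are light for all weights.

\begin{thm}\label{dim}
Let $r,s$ be as in (\ref{rs}), let $P$ be light and let $\theta\in\R^P$. If $\theta$ is not admissible then $\BArs\cap\Theta=\varnothing$. If $\theta$ is admissible then
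$$\dim(\BArs\cap\C)=\dim\C$$
for every set $\C=\theta+\prod_{(a,b)\in F}\C_{ab}$ in which each $\C_{ab}\subseteq\R$ is the support of a measure satisfying a power law.
\end{thm}
\noindent
Applying this to rectangles, we see that for any pattern, $\theta$ is admissible exactly when each of its fully prescribed submatrices, taken alone, extends to an element of $\BArs$. So Theorem~\ref{dim} is a local to global principle, of the kind known for positive definite completions \cite{GJSW}. It also identifies the patterns that need no condition.

\begin{cor}\label{every}
For any weights and any pattern $P$, all $\theta\in\R^P$ have a completion in $\BArs$ if and only if every rectangle has size at most $1$. In that case $\dim(\BArs\cap\C)=\dim\C$ for all $\theta$ and all $\C$ as above.
\end{cor}
\noindent
For square matrices with equal weights this condition means, by the Frobenius--K\"onig theorem, that $F$ contains the graph of a permutation. For example, $F$ may be the diagonal.

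The next theorem allows more general fractals and countably many weights.

\begin{thm}\label{winning}
Let $P$ be light and $\theta$ admissible, and assume one of the following:
\begin{enumerate}
\item[(a)] $r_a+s_b$ is the same for all free entries $(a,b)$;
\item[(b)] $P=[m]\times B_0$ for some $B_0$, and $r_1=\dots=r_m$;
\item[(c)] every rectangle has size less than $1$.
\end{enumerate}
Then $\BArs\cap\Theta$ is HAW in $\Theta$. If these hypotheses hold for each of countably many pairs of weights, the intersection of the corresponding sets has full dimension in the support of every absolutely decaying measure on $\Theta$ that satisfies a power law.
\end{thm}

One might expect lightness to be a limitation of the method. In fact the analogue of Theorem~\ref{old} fails on a vertical line of $3\times3$ matrices. Let $E_{ab}$ denote the matrix units.

\begin{thm}\label{example}
Let $m=n=3$, with equal weights, and let $F=\{(1,1)\}$.
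\begin{enumerate}
\item[(a)] There is a matrix $X$ with $\{y\in\R:X+yE_{11}\in\BArs\}=\Q$.
\item[(b)] There is an admissible $\theta$ with $\BArs\cap\Theta=\varnothing$.
\end{enumerate}
\end{thm}
\noindent
Together, these results give a complete answer for classical square systems.

\begin{thm}\label{classification}
Let $m=n$, with equal weights. For a pattern $P$ the following are equivalent.
\begin{enumerate}
\item[(i)] No $k\times l$ submatrix with $k+l\geq n+3$ has exactly one free entry.
\item[(ii)] $\BArs\cap\Theta$ is HAW in $\Theta$ for every admissible $\theta$.
\item[(iii)] $\BArs\cap\Theta\neq\varnothing$ for every admissible $\theta$.
\item[(iv)] For every $\theta$, the set $\BArs\cap\Theta$ is empty or has full dimension in $\Theta$.
\end{enumerate}
\end{thm}
\noindent
For $m\neq n$ or unequal weights we do not determine the exact class of patterns. We also leave open whether Theorem~\ref{winning} holds without (a)--(c).

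The use of quantitative nondivergence, with a second diagonal action, to build a Cantor set inside a fractal comes from \cite{BNY1,BNY2}. From Wu \cite{Wu} we take the observation that a subspace almost fixed by a rank one shear is contracted by one of two auxiliary diagonal maps. The new difficulty is the presence of rational subspaces on which the free entries have no effect. Their covolumes need not grow, so the auxiliary maps may contract them as well. We show that, outside a small set, this only matters in a configuration that we call a trap, and that light patterns have no traps.

\vspace{4mm}
In Section~\ref{mainTheorem} we deduce Theorem~\ref{dim} from a measure estimate, Theorem~\ref{key}. Section~\ref{conclusions} derives Corollary~\ref{every} and Theorems~\ref{winning} and~\ref{classification}. The measure estimate is proved in Section~\ref{keyProof}, and Theorem~\ref{example} in Section~\ref{exampleProof}. The appendix proves the form of nondivergence that we use.

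\section{Main Theorem}\label{mainTheorem}
Put $d=m+n$. Let $e_1,\dots,e_m,f_1,\dots,f_n$ be the standard basis of $\R^d$, with coordinates $(p,q)$, and identify $\R^m$ with the span of the $e_a$. Define
$$g_te_a=e^{r_at}e_a,\qquad g_tf_b=e^{-s_bt}f_b,\qquad u(X)(p,q)=(p+Xq,q).$$
Let $\lambda(\Lambda)$ be the length of a shortest nonzero vector of a lattice $\Lambda$. By the Dani correspondence \cite{K98}, $X\in\BArs$ if and only if $\inf_{t\geq0}\lambda(g_tu(X)\Z^d)>0$.

The vectors $e_A\wedge f_B$ form an orthonormal basis of $\bigwedge\R^d$, and $g_t$ multiplies $e_A\wedge f_B$ by $e^{(r(A)-s(B))t}$. We call $r(A)-s(B)\in[-1,1]$ its \emph{rate}, and let $\kappa$ be the least positive rate. Then $\kappa\leq r_a,s_b$ for all $a,b$. Let $\iota_b$ denote contraction with the functional $q_b$.

Subspaces denoted $U,W,Y,Z$ are always rational, and may be $0$ or $\R^d$. We write $w$ for the wedge of a basis of $W\cap\Z^d$, with $w=1$ if $W=0$, and similarly $y,z$. For $x\in\R^F$ put
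$$w(t,x)=g_tu(\theta+x)w,\qquad W(t,x)=g_tu(\theta+x)W,\qquad h_W(t,x)=|w(t,x)|.$$
By Minkowski's theorem, $\theta+x\in\BArs$ if and only if the covolumes $h_W(t,x)$ are bounded away from $0$ over all $W$ and $t\geq0$. As in any lattice,
\begin{equation}\label{submod}
h_{U+W}\,h_{U\cap W}\leq h_U\,h_W.
\end{equation}
We shall use the identities
\begin{gather}
e_a\wedge w(t,x)=e^{-r_at}g_tu(\theta+x)(e_a\wedge w),\qquad
\iota_bw(t,x)=e^{-s_bt}g_tu(\theta+x)\iota_bw,\label{commute}\\
\frac{|e_a\wedge w(t,x)|}{h_W(t,x)}=\dist(e_a,W(t,x)),\qquad
\frac{|\iota_bw(t,x)|}{h_W(t,x)}=\big\|q_b|_{W(t,x)}\big\|.\label{angles}
\end{gather}
The vector $w(t,x)$ is affine in each variable $x_{ab}$, and
\begin{equation}\label{derivative}
\frac{\partial w(t,x)}{\partial x_{ab}}=g_tu(\theta+x)(e_a\wedge\iota_bw)=e^{(r_a+s_b)t}\,e_a\wedge\iota_bw(t,x).
\end{equation}
Set
$$A(W)=\{a:e_a\notin W\},\qquad B(W)=\{b:W\not\subseteq\ker q_b\}.$$
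Then $u(E_{ab})W=W$ exactly when $(a,b)\notin A(W)\times B(W)$. We call $W$ \emph{invariant} if $A(W)\times B(W)\subseteq P$. In that case $w(t,x)$ does not depend on $x$, and we omit $x$. Sums and intersections of invariant subspaces are invariant.

\begin{lem}\label{invariant}
Let $W\neq0,\R^d$ be invariant. Then $h_W(t)\gg e^{\kappa t}$ for $t\geq0$, unless $A(W)\times B(W)$ is a rectangle of size at least $1$. If that size is $1$, then $h_W(t)\gg1$.

Moreover, $\theta$ is admissible if and only if $h_W(t)\gg1$ for all invariant $W$ and $t\geq0$. In particular, admissibility is necessary for $\BArs\cap\Theta\neq\varnothing$.
\end{lem}
\begin{proof}
We have $|w(0)|\gg1$, and $w(0)$ only involves vectors $e_{A'}\wedge f_{B'}$ with $A'\supseteq[m]\setminus A(W)$ and $B'\subseteq B(W)$. Their rates are at least $1-r(A(W))-s(B(W))$, and are positive if $A(W)$ or $B(W)$ is empty. This gives the first part. Given a rectangle $A\times B$, the subspaces with $A(W)\subseteq A$ and $B(W)\subseteq B$ correspond to the primitive subgroups of the lattice in Definition~\ref{admDef}, and $h_W(t)$ is $e^{(1-r(A))t}$ times the covolume of the subgroup. This gives the second part.
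\end{proof}

We work with a measure $\mu$ on $\R^F$, exponents $\omega_{ab}\geq r_a+s_b$ for $(a,b)\in F$, and a nonempty set $F_0\subseteq F$ on which $\omega_{ab}=r_a+s_b$. There are two settings.
\begin{enumerate}
\item[(M1)] $\mu$ is a product of measures on $\R$ satisfying power laws, and $\omega_{ab}=r_a+s_b$.
\item[(M2)] $\mu$ satisfies a power law and is absolutely decaying, and every $\omega_{ab}$ equals $\max_F(r_a+s_b)$.
\end{enumerate}
Here \emph{absolutely decaying} means that for some $\alpha'>0$, in every small ball of radius $\rho$ centered in $\supp\mu$, the $\eps\rho$-neighborhood of any hyperplane has relative measure $O(\eps^{\alpha'})$. A \emph{box of level $\tau$} is a set
$$I=\{x\in\R^F:|x_{ab}-x^0_{ab}|\leq e^{-\omega_{ab}\tau}\text{ for all }(a,b)\in F\},\qquad x^0\in\supp\mu,\ \tau\geq0.$$
There are $\Omega,\alpha>0$ such that $\mu(I)\asymp e^{-\Omega\tau}$ and
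\begin{equation}\label{good}
\mu\{x\in I:|f(x)|<\eps\sup\nolimits_I|f|\}\ll\eps^\alpha\mu(I)
\end{equation}
for all polynomials $f$ of degree at most $d^2$. In (M1) this follows by factoring $f$ when there is one variable, and then by Fubini's theorem. In (M2) it holds in a neighborhood of a point of $\supp\mu$, by \cite[Proposition 7.3]{KLW} (see also \cite[Corollary 5.16]{BNY2}), and we only use boxes well inside that neighborhood. After decreasing $\alpha$ we have the following, which is proved in the appendix.

\begin{lem}\label{nondiv}
For every box $I$, every $G\in\mathrm{GL}_d(\R)$ and every $\eps>0$,
$$\mu\Big\{x\in I:\min_W|Gu(\theta+x)w|<\eps\min_W\sup_{x'\in I}|Gu(\theta+x')w|\Big\}\ll\eps^\alpha\mu(I),$$
with an implied constant independent of $I,G,\theta,\eps$.
\end{lem}

Say that $v\in\bigwedge^k\R^d$ is \emph{$(A,B,\eps)$-aligned} if $|e_a\wedge v|\leq\eps$ for all $a\notin A$ and $|\iota_bv|\leq\eps$ for all $b\notin B$. Fix the constants
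\begin{equation}\label{constants}
L=\frac2\kappa+1,\qquad K=4d^2+1,\qquad L'=(L+2)K,\qquad M=2L'+1.
\end{equation}

\begin{defn}[Trap]
Let $H>1$. An \emph{$H$-trap at time $t$} consists of subspaces $Y\subseteq W\subseteq Z$ and sets $A\subseteq A(W)$, $B\subseteq B(W)$ such that
\begin{enumerate}
\item $Y$ and $Z$ are invariant and $W$ is not;
\item $(A\times B)\cap F_0=\varnothing$;
\item $y(t)$ and $z(t)$ have norm at most $H$ and are $(A,B,H^{-L})$-aligned.
\end{enumerate}
\end{defn}
\noindent
Since $A\neq[m]$ or $B\neq[n]$, alignment forces $Y\neq0$ or $Z\neq\R^d$. Hence
\begin{equation}\label{easyTrap}
\text{there is no $H$-trap at time $t$ if $h_U(t)>H$ for all invariant $U\neq0,\R^d$.}
\end{equation}
The following estimate holds for every pattern. Its proof is postponed to Section~\ref{keyProof}.

\begin{thm}\label{key}
Let $0<c_0<1$, let $H$ be sufficiently large in terms of $c_0$, let $I$ be a box and $t\geq0$. Assume that $h_W(t)\geq c_0$ for invariant $W$, that $\sup_Ih_W(t,\cdot)\geq H^M$ for all other $W$, and that there is no $H^K$-trap at time $t$. Then the set of $x\in I$ for which some noninvariant $W$ satisfies
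\begin{equation}\label{frozen}
h_W(t,x)\leq H,\qquad|e_a\wedge\iota_bw(t,x)|\leq H^{-M}\ \text{ for all }(a,b)\in F_0
\end{equation}
has measure $\ll H^{-\alpha}\mu(I)$. The implied constant is independent of $\theta,I,t,H$.
\end{thm}

Lightness enters through the next two lemmas, and both run the flow backwards. Suppose that $v\in\bigwedge^k\R^d$ is $(A,B,\eps)$-aligned and $r(A)+s(B)\leq1$. Write $A^c=[m]\setminus A$. The coordinate of $v$ at $e_{A'}\wedge f_{B'}$ is at most $\eps$ in absolute value unless $A'\supseteq A^c$ and $B'\subseteq B$. The remaining coordinates have rate at least $\kappa$, except possibly the one at $e_{A^c}\wedge f_B$. So for $\sigma\geq0$,
\begin{equation}\label{backward}
g_{-\sigma}v=v_0\,e_{A^c}\wedge f_B+O\big(|v|e^{-\kappa\sigma}+\eps e^\sigma\big).
\end{equation}
Here $v_0$ is the coordinate of $v$ at $e_{A^c}\wedge f_B$ if $r(A)+s(B)=1$ and $k=|A^c|+|B|$, and $v_0=0$ otherwise.

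\begin{lem}\label{growth}
Let $P$ be light, $\theta$ admissible and $I_0$ a fixed box. Then $\sup_{I_0}h_W(t,\cdot)\gg e^{\kappa^2t/12}$ for all noninvariant $W$ and $t\geq0$.
\end{lem}
\begin{proof}
Put $\Phi_t(W)=\sup_{I_0}h_W(t,\cdot)$. For polynomials of bounded degree, the suprema over two fixed boxes are comparable, and the supremum of a product is comparable to the product of the suprema.

Let $(a,b)\in A(W)\times B(W)$ be free and put $W'=u(E_{ab})W$. Then
$$w'=w+e_a\wedge\iota_bw,\qquad W+W'=W+\R e_a,\qquad W\cap W'=W\cap\ker q_b,$$
and $\Phi_t(W')\asymp\Phi_t(W)$. By (\ref{submod}),
\begin{equation}\label{updown}
\Phi_t(W+\R e_a)\,\Phi_t(W\cap\ker q_b)\ll\Phi_t(W)^2.
\end{equation}
Start from a subspace minimizing $\Phi_t$, and pass from $W$ to $W+\R e_a$ for as long as $W$ is not invariant. After at most $m$ steps we reach an invariant subspace, and by (\ref{updown}) its value of $\Phi_t$ is comparable to the minimum. Lemma~\ref{invariant} now gives
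\begin{equation}\label{lower}
\Phi_t(U)\gg1\qquad\text{for all $U$ and all }t\geq0.
\end{equation}

Now let $W$ be noninvariant and $H=\Phi_t(W)$, and let $(a,b)$ and $W'$ be as above. Both factors on the left of (\ref{updown}) are $O(H^2)$. The vectors $e_a\wedge w$ and $\iota_bw$ are integer multiples, say by $k_1$ and $k_2$, of the primitive vectors of these two subspaces. The nonzero decomposable integer vector
$$w'-w=e_a\wedge\iota_bw=-\iota_b(e_a\wedge w)$$
is divisible by $k_1$ and by $k_2$, so $|k_1|,|k_2|\ll H$ by (\ref{lower}). Using (\ref{commute}) we get
\begin{equation}\label{both}
|e_a\wedge w(t,x)|,\ |\iota_bw(t,x)|\ll H^3e^{-\kappa t}\qquad(x\in I_0).
\end{equation}
This holds for every free entry of $A(W)\times B(W)$.

Let $A$ and $B$ be the sets of those rows and columns of $A(W)\times B(W)$ which contain none of its free entries. With $(a,b)$ they form a corner, so $r(A)+s(B)\leq1$. By (\ref{both}), $w(t,x)$ is $(A,B,O(H^3e^{-\kappa t}))$-aligned. So is $w'(t,x)$, because $A(W')=A(W)$ and $B(W')=B(W)$. Take $\sigma=\kappa t/2$ in (\ref{backward}). The vectors $v=w(t-\sigma,x)$ and $v'=w'(t-\sigma,x)$ have norm $O(H^3)$ and lie within $O(H^3e^{-\kappa^2t/2})$ of one line. Since $W\cap W'$ has codimension one in $W$ and in $W'$, factoring it out of $v$ and $v'$ gives
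$$h_{W+W'}(t-\sigma,x)\,h_{W\cap W'}(t-\sigma,x)\leq|v||v'|\sin\angle(v,v')\ll H^6e^{-\kappa^2t/2}.$$
By (\ref{lower}), the supremum of the left side over $I_0$ is $\gg1$.
\end{proof}

\begin{lem}\label{noTrap}
Let $P$ be light and $\theta$ admissible. Assume that (a) $F_0=F$, or (b) $P=[m]\times B_0$ and $F_0$ contains a whole column, or (c) every rectangle has size less than $1$. Then there is $H_0$ such that no $H$-trap at time $t$ has $H_0\leq H\leq e^{\kappa t/2}$.
\end{lem}
\begin{proof}
Case (c) follows from Lemma~\ref{invariant} and (\ref{easyTrap}). In the other cases suppose there is a trap. Let $v$ be $y(t)$ or $z(t)$, and suppose it is $(A',B',H^{-L})$-aligned for some $A',B'$ with $r(A')+s(B')\leq1$. With $\sigma=\frac2\kappa\log H\leq t$ the error in (\ref{backward}) is $O(1/H)$, whereas $|g_{-\sigma}v|\gg1$ by admissibility. So for large $H_0$,
\begin{equation}\label{critical}
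r(A')+s(B')=1,\ \text{ and $v$ has a nonzero coordinate at }e_{(A')^c}\wedge f_{B'}.
\end{equation}

Assume (b), and let $b$ be a column contained in $F_0$. If $A=\varnothing$, then (\ref{critical}) with $(A',B')=(\varnothing,[n])$ gives $Y=\R^d$, which is impossible. So $b\notin B$, and therefore $Z\neq\R^d$. Lemma~\ref{invariant} shows that $A(Z)\times B(Z)$ is a rectangle. Thus $B(W)\subseteq B(Z)\subseteq B_0$ and $W$ is invariant, a contradiction.

Assume (a), so that $A\times B\subseteq P$. Note that $A(W)\subseteq A(Y)$ and $B(W)\subseteq B(Z)$.

\noindent\textbf{Case 1. Some $(a,b)\in A(W)\times B$ is free.}
Since $A(Y)\times B(Y)\subseteq P$, the entry $(a,b)$ forms a corner with $A$ and $B(Y)$. The vector $y(t)$ is $(A,B(Y),H^{-L})$-aligned, so (\ref{critical}) applies. The corner has size $1$, and hence the weights are equal. Let $v\in\bigwedge^{m-|A|}\Z^m$ be the contraction of $y$ with all $q_{b'}$, $b'\in B(Y)$. By (\ref{commute}), the same contraction of $y(t)$ equals $e^{(1-r(A)-s(B(Y)))t}v=v$. It is nonzero by (\ref{critical}), so it represents a subspace of $Y$. The integer vector $e_a\wedge v$ has norm at most $|e_a\wedge y(t)|<1$, so it vanishes. Thus $e_a\in Y$, contradicting $a\in A(W)$.

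\noindent\textbf{Case 2. Some $(a,b)\in A\times B(W)$ is free.}
Now $(a,b)$ forms a corner with $A(Z)$ and $B$, and (\ref{critical}) applies to $z(t)$ with this pair of sets. Again the weights are equal. By (\ref{commute}), the integer vector $v=e_{A(Z)}\wedge z$ equals $e_{A(Z)}\wedge z(t)$. It is nonzero and represents $Z+\R^m$. As $|\iota_bv|\leq|\iota_bz(t)|<1$, we get $Z\subseteq\ker q_b$, contradicting $b\in B(W)$.

\noindent\textbf{Case 3. Neither of the above.}
Any free entry of $A(W)\times B(W)$ forms a corner with $A$ and $B$. By (\ref{critical}), both $Y$ and $Z$ have dimension $|A^c|+|B|$. So $W=Y$ is invariant, a contradiction.
\end{proof}

We now build the Cantor set. Let $T$ be large and let $I$ be a box of level $\tau$. Take a maximal disjoint family of boxes of level $\tau+T$ centered in the concentric half of $I$. They lie in $I$, and their doubles cover the part of $\supp\mu$ in that half. So there are at least $R=\lceil\varrho e^{\Omega T}\rceil$ of them, where $0<\varrho<1$ is independent of $I$ and $T$. Choose $R$ of them as the children of $I$. Iterating from a root $I_0$ gives a \emph{tree-like family with step $T$}. If a collection $\mathcal M$ of descendants of $I$, all $k$ generations below $I$, lies in a set $E\subseteq I$, then by disjointness
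\begin{equation}\label{count}
(6/R)^k\,\#\mathcal M\ll(6/\varrho)^k\mu(E)/\mu(I).
\end{equation}

\begin{prop}\label{tree}
Let $0<c_0,\eps<1$. For every sufficiently large $T$ there is $c>0$ with the following property. Consider a tree-like family with step $T$ and root $I_0$ of level $\tau$. Let $\tau\leq t_1\leq\infty$, and assume that for all real $t\in[\tau,t_1]$:
\begin{enumerate}
\item[(H1)] $h_W(t)\geq c_0$ for all invariant $W$;
\item[(H2)] $\sup_{I_0}h_W(t,\cdot)\geq c_0e^{\eps(t-\tau)}$ for all noninvariant $W$;
\item[(H3)] there is no $H$-trap at time $t$ with $1/c_0\leq H\leq e^{\eps(t-\tau)}$.
\end{enumerate}
Then there is a subfamily with the same root, in which every box keeps more than $2R/3$ children, such that $\lambda(g_tu(\theta+x)\Z^d)\geq c$ for all these $t$ and all $x$ in its limit set. Neither $c$ nor the lower bound on $T$ depends on $\theta$, $I_0$ or $t_1$.
\end{prop}
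\begin{proof}[Proof of Proposition~\ref{tree} using Theorem~\ref{key}]
Put $\eta=\min\{\eps/2,\kappa/(M+1)\}$. Let $N\geq1$ be an integer with $t=\tau+NT\leq t_1$. For $1\leq j\leq N$, call a box $I$ of generation $N-j$ \emph{$N$-safe} if $\sup_Ih_W(t,\cdot)\geq e^{\eta jT}$ for all noninvariant $W$. By (H2), for large $T$ the root is $N$-safe for every such $N$. Each $N$-safe box $I$ marks some of its descendants, as follows.

If $j\geq M$, put $j'=\lfloor j/M\rfloor$ and $H=e^{\eta j'T}$, and mark the descendants of generation $N-j'$ that are not $N$-safe. On a marked box some noninvariant $W$ has $h_W(t,\cdot)\leq H$. The box has level $t-j'T$, so by (\ref{derivative}) all its points satisfy
$$|e_a\wedge\iota_bw(t,x)|\leq He^{-\kappa j'T}\leq H^{-M}\qquad\text{for }(a,b)\in F_0.$$
We have $H^K\leq H^M\leq e^{\eta jT}$, so Theorem~\ref{key} applies to $I$. The marked boxes therefore have relative measure $\ll e^{-\alpha\eta jT/(2M)}$ in $I$.

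If $j<M$, mark the descendants of generation $N$ that contain a point with $\min_Wh_W(t,x)<c'$, where $c'$ is chosen below. Since $\omega_{ab}\geq r_a+s_b$, each $h_W(t,\cdot)$ varies by a bounded factor on a box of level $t$. By (H1), safety and Lemma~\ref{nondiv}, the marked boxes have relative measure $\ll(c')^\alpha$ in $I$.

Give a box $k\geq0$ generations below $I$ the \emph{cost} $(6/R)^k$ relative to $I$. By (\ref{count}), the total cost of the boxes marked by $I$, for all $N$ together, is
$$\ll\sum_{j\geq M}(6/\varrho)^je^{-\alpha\eta jT/(2M)}+M(6/\varrho)^M(c')^\alpha.$$
Choose $T$ large and then $c'$ small, so that this total is at most $1/2$.

We finish with a potential argument, as in the potential games of \cite{BHNS}. Let $\Psi(I)$ be the total cost, relative to $I$, of the boxes inside $I$ that were marked by $I$ or by one of its ancestors. Then $\Psi(I_0)\leq1/2$. If $\Psi(I)<1$, then $I$ itself is unmarked, and the costs that its children inherit add up to $R\Psi(I)/6<R/6$. So more than $2R/3$ children inherit less than $1/2$, and these children have $\Psi<1$. Keeping them defines the subfamily.

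A branch of the subfamily contains no marked box. For each $N$, start from $j=N$ and repeat $j\mapsto\lfloor j/M\rfloor$. We find an $N$-safe box on the branch with $1\leq j<M$. Hence the limit point has $h_W(\tau+NT,x)\geq c'$ for all $W$. At time $\tau$ a lower bound follows directly from (H1) and (H2). During a time $T$ covolumes change by a factor of at most $e^T$, which covers the remaining $t$.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{dim}]
The first assertion is in Lemma~\ref{invariant}. For the second, work in (M1) with $F_0=F$. The product measure $\mu$ satisfies a power law with exponent $\beta=\dim\C$. Fix a box $I_0$. Lemmas~\ref{invariant}, \ref{growth} and~\ref{noTrap} give (H1)--(H3) with $t_1=\infty$ and $\eps=\kappa^2/12$. Thus $\theta+x\in\BArs\cap\C$ for every $x$ in the limit set of Proposition~\ref{tree}.

Keep exactly $\lceil R/2\rceil$ children of each box and divide mass equally among them. The resulting measure $\nu$ has $\nu(I)\ll(2/\varrho)^N\mu(I)$ in generation $N$. Given a ball of small radius $\rho$, consider the first generation $N$ whose boxes have diameter at most $\rho$. Then $N\leq\log(1/\rho)/(\kappa T)+O(1)$. The boxes of that generation which meet the ball are disjoint and lie in its double. So the ball has $\nu$-measure
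$$\ll(2/\varrho)^N\rho^\beta\ll\rho^{\beta-\log(2/\varrho)/(\kappa T)}.$$
Apply the mass distribution principle and let $T\to\infty$.
\end{proof}

\begin{rem*}
When the boxes are cubes, for instance when there is one free entry, $\nu$ satisfies a power law with exponent tending to $\beta$. This is the more precise form in which Theorem~\ref{old} is stated in \cite{N}.
\end{rem*}

\section{Conclusions}\label{conclusions}
\begin{proof}[Proof of Corollary~\ref{every}]
Suppose a rectangle $A\times B$ has size greater than $1$. For $\theta=0$ the invariant subspace represented by $e_{A^c}\wedge f_B$ has covolume tending to $0$, so no completion is badly approximable. Suppose instead that all rectangles have size at most $1$. By Lemma~\ref{invariant} every $\theta$ is admissible. A corner with $B\neq\varnothing$ contains the rectangle $(A\cup\{a\})\times B$, so its size is at most $1-r_a$. The same bound is clear if $B=\varnothing$. Hence $P$ is light and Theorem~\ref{dim} applies.
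\end{proof}

We need two facts about HAW sets. First, a Borel set is HAW if it meets the support of every compactly supported absolutely decaying measure satisfying a power law \cite[Proposition 11]{BNY1}. Second, countable intersections of HAW sets are HAW, and HAW sets have full dimension in the support of every absolutely decaying measure satisfying a power law \cite{BFKRW}.

\begin{proof}[Proof of Theorem~\ref{winning}]
Take such a measure $\mu$ and work in (M2), with $F_0$ the set of free entries maximizing $r_a+s_b$. Each of the assumptions (a)--(c) implies the corresponding assumption of Lemma~\ref{noTrap}. With Lemmas~\ref{invariant} and~\ref{growth} we obtain (H1)--(H3) for $t_1=\infty$. Proposition~\ref{tree} yields $x\in\supp\mu$ with $\theta+x\in\BArs$, and the two facts above finish the proof.
\end{proof}

From now on $\gamma$ is the golden ratio. For a $k\times k$ matrix $X$ and $S>0$, put
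$$\Lambda_S(X)=\{(S(p+Xq),\,q/S):p,q\in\Z^k\}.$$
With equal weights this is $g_tu(X)\Z^{2k}$, where $S=e^{t/k}$. In Section~\ref{exampleProof} we prove Theorem~\ref{example}(b) in the following form: there is a $3\times3$ matrix $X$ such that no $X+yE_{11}$ is badly approximable, although
\begin{equation}\label{eachTime}
\inf_{S\geq1}\ \sup_{y\in\R}\ \lambda\big(\Lambda_S(X+yE_{11})\big)>0.
\end{equation}
This implies admissibility, since covolumes of invariant subspaces do not depend on $y$.

\begin{proof}[Proof of Theorem~\ref{classification} using Theorem~\ref{example}]
Condition (i) says that $|A|+|B|\leq n$ for every corner, that is, $P$ is light. So (i) implies (ii) by Theorem~\ref{winning}(a), and (ii) implies (iii) and (iv).

Suppose (i) fails. Shrinking a corner if necessary, we find one with $|A|+|B|=n+1$. Then $|A|,|B|\geq2$. Let $A_2$ consist of $a$ and two elements of $A$, let $A_3$ be the rest of $A$, and let $A_1$ be the remaining rows. Let $B_2$ consist of $b$ and two elements of $B$, let $B_1$ be the rest of $B$, and let $B_3$ be the remaining columns. Then $|A_i|=|B_i|$ for $i=1,2,3$. Form the block diagonal matrix with blocks $\gamma\,\mathrm{Id}$, $X$, $\gamma\,\mathrm{Id}$ on the sets $A_i\times B_i$, where $X$ is $3\times3$ and has its first entry at $(a,b)$. Let $\theta$ be its restriction to $P$.

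The blocks $A_2\times B_1$, $A_3\times B_1$ and $A_3\times B_2$ are prescribed. So every completion of $\theta$ is block upper triangular, with middle block $X+yE_{11}$ for some $y$. In its lattice the first block spans a subgroup of covolume $1$, and the quotient by this subgroup contains $\Lambda_S(X+yE_{11})$. Hence a completion can be badly approximable only if $X+yE_{11}$ is. For the block diagonal completions with outer blocks $\gamma\,\mathrm{Id}$, the lattice is the orthogonal sum of $\Lambda_S(X+yE_{11})$ and copies of $\Lambda_S(\gamma)$.

If $X$ comes from Theorem~\ref{example}(a), then $\BArs\cap\Theta$ is nonempty and lies in countably many hyperplanes of $\Theta$. So (iv) fails. If $X$ is the matrix in (\ref{eachTime}), then $\BArs\cap\Theta$ is empty, and the block diagonal completions show that $\theta$ is admissible. So (iii) fails.
\end{proof}

\section{Proof Of Theorem \ref{key}}\label{keyProof}
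We attach an invariant subspace to each row and each column, and show that for most $x$ a solution of (\ref{frozen}) is squeezed between some of them. We apply Lemma~\ref{nondiv} $d+1$ times, each time discarding a set of measure $\ll H^{-\alpha}\mu(I)$. Taking $G=g_t$ first, we may assume
\begin{equation}\label{generic}
h_U(t,x)\geq H^{-1}\qquad\text{for all }U.
\end{equation}

\noindent\textbf{Rows.} Fix $a\in[m]$. Let $D$ multiply $e_a$ by $H^{-L'}$ and fix the other basis vectors. Put $\varphi_x(W)=H^{L'}|Dw(t,x)|$. This function of $W$ satisfies (\ref{submod}), $\varphi_x(\R^d)=1$, and
$$\max\{h_W(t,x),\,H^{L'}|e_a\wedge w(t,x)|\}\leq\varphi_x(W)\leq h_W(t,x)+H^{L'}|e_a\wedge w(t,x)|.$$
Let $Y_a$ minimize $H^{4\dim U}\sup_{x\in I}\varphi_x(U)$ over all $U$. Comparison with $\R^d$ gives $\varphi_x(Y_a)\leq H^{4d}<H^M$ on $I$. Therefore $Y_a$ is invariant, and by (\ref{angles})
\begin{equation}\label{Ya}
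h_{Y_a}(t)\leq H^{4d},\qquad\dist(e_a,Y_a(t))\leq H^{4d-L'}/c_0.
\end{equation}
Use Lemma~\ref{nondiv} with $G=H^4Dg_t$ and $\eps=1/H$. Outside the discarded set,
$$H^{4\dim U}\varphi_x(U)\geq H^{4\dim Y_a-1}\varphi_x(Y_a)\qquad\text{for all }U.$$
In particular $\varphi_x(U)\geq H^3\varphi_x(Y_a)$ whenever $U\subsetneq Y_a$. It follows that
\begin{equation}\label{contains}
h_W(t,x)\leq H\ \text{ and }\ |e_a\wedge w(t,x)|\leq H^{-L'}\quad\Longrightarrow\quad W\supseteq Y_a.
\end{equation}
Indeed, such a $W$ has $\varphi_x(W)\leq2H$. If $W\cap Y_a\neq Y_a$, then (\ref{submod}) gives $\varphi_x(W+Y_a)\leq2H^{-2}$, contrary to (\ref{generic}).

\medskip
\noindent\textbf{Columns.} Fix $b\in[n]$. Now let $D$ multiply $f_b$ by $H^{L'}$ and fix the other basis vectors, and put $\varphi_x(W)=|Dw(t,x)|$. The bounds for $\varphi_x$ above hold with $\iota_bw$ in place of $e_a\wedge w$, and $\varphi_x(0)=1$. Let $Z_b$ minimize $H^{-4\dim U}\sup_{x\in I}\varphi_x(U)$. Comparison with $0$ shows that $Z_b$ is invariant and
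\begin{equation}\label{Zb}
h_{Z_b}(t)\leq H^{4d},\qquad\big\|q_b|_{Z_b(t)}\big\|\leq H^{4d-L'}/c_0.
\end{equation}
By Lemma~\ref{nondiv} with $G=H^{-4}Dg_t$, we may assume $\varphi_x(U)\geq H^3\varphi_x(Z_b)$ whenever $U\supsetneq Z_b$. If $\varphi_x(W)\leq2H$ and $W\not\subseteq Z_b$, this gives $\varphi_x(W\cap Z_b)\leq2H^{-2}$, contrary to (\ref{generic}). Hence
\begin{equation}\label{contained}
h_W(t,x)\leq H\ \text{ and }\ |\iota_bw(t,x)|\leq H^{-L'}\quad\Longrightarrow\quad W\subseteq Z_b.
\end{equation}

\noindent\textbf{The trap.} Suppose that $x$ was not discarded and that a noninvariant $W$ satisfies (\ref{frozen}). Put
$$A=\{a:|e_a\wedge w(t,x)|>H^{-L'}\}\subseteq A(W),\qquad B=\{b:|\iota_bw(t,x)|>H^{-L'}\}\subseteq B(W).$$
A nonzero $\iota_bw(t,x)$ represents a subspace of $W(t,x)$, which is at least as far from $e_a$ as $W(t,x)$ is. So for $(a,b)\in F_0$, as in \cite[Section 4]{Wu},
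$$|e_a\wedge w(t,x)|\,|\iota_bw(t,x)|\leq h_W(t,x)\,|e_a\wedge\iota_bw(t,x)|\leq H^{1-M}=H^{-2L'}.$$
Thus $A\times B$ misses $F_0$. Define the invariant subspaces
$$Y=\sum_{a\notin A}Y_a,\qquad Z=\bigcap_{b\notin B}Z_b,$$
an empty sum being $0$ and an empty intersection $\R^d$. By (\ref{contains}) and (\ref{contained}), $Y\subseteq W\subseteq Z$. By (\ref{submod}), both $h_Y(t)$ and $h_Z(t)$ are at most $(H^{4d}/c_0)^d\leq H^K$. Each of $Y,Z$ contains $Y_a$ for $a\notin A$ and lies in $Z_b$ for $b\notin B$. So (\ref{angles}), (\ref{Ya}) and (\ref{Zb}) show that $y(t)$ and $z(t)$ are $(A,B,H^{2K-L'})$-aligned. Since $2K-L'=-KL$, we have found an $H^K$-trap, contrary to the hypothesis.\qed

\section{Proof Of Theorem \ref{example}}\label{exampleProof}
Here $m=n=3$, the weights are equal, $\mu$ is Lebesgue measure, and matrices carry the maximum norm. We index time by $S=e^{t/3}$. The boxes at that level are cubes of radius $S^{-2}$, and we write $h_W(S,x)$ for covolumes. For a real number $z$ we write $\Delta_S(z)$ for the planar lattice $\Lambda_S(z)$. We shall often use that changing $X$ by $O(S^{-2})$ changes all lengths and covolumes in $\Lambda_S(X)$ by a bounded factor.

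The matrix will be a limit of matrices whose behavior, during a long time window, is that of a single real number. For a prime $Q$, let $\mathcal R_Q$ be the set of $3\times3$ matrices $\Xi$ such that $Q\Xi$ is integral, has rank $2$ modulo $Q$, and has lower right $2\times2$ block invertible modulo $Q$. Let $v=(1,\gamma)$, so that $1<|v|<2$, and put
$$X(\Xi,z)=\Xi+\begin{pmatrix}z&Q^{-2}v\\Q^{-2}v^{\mathsf T}&0\end{pmatrix}\qquad(\Xi\in\mathcal R_Q,\ z\in\R).$$
For $(p,q)\in\R^6$ write $q=(q_1,q')$ and $\ell=p+\Xi q=(\ell_1,\ell')$. The vector of $\Lambda_S(X(\Xi,z))$ corresponding to $(p,q)\in\Z^6$ is
\begin{equation}\label{vector}
\Big(S(\ell_1+zq_1+Q^{-2}v\cdot q'),\ S(\ell'+Q^{-2}q_1v),\ q_1/S,\ q'/S\Big).
\end{equation}
Consider the rational subspaces $V=\{\ell=0,\ q_1=0\}$ and $V'=\{\ell'=0\}$, of dimensions $2$ and $4$. The integer points of $V$ are those with $q'=Qk$, $k\in\Z^2$. For them (\ref{vector}) becomes
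\begin{equation}\label{plane}
(\rho\,v\cdot k,\ 0,\ 0,\ k/\rho),\qquad\rho=S/Q.
\end{equation}

\begin{lem}\label{window}
For $S\geq Q$ we have, with absolute constants,
$$\lambda\big(\Delta_{Q^2/S}(z)\big)\ll\lambda\big(\Lambda_S(X(\Xi,z))\big)\ll\lambda\big(\Delta_{Q^2/S}(z)\big)^{1/3}.$$
\end{lem}
\begin{proof}
We compute the lattices induced on $V$, $V'/V$ and $\R^6/V'$. Define $\psi>0$ by $\psi^{-2}=S^{-2}+|v|^2S^2Q^{-4}$, so that $\psi\asymp Q^2/S$.

The lattice (\ref{plane}) has covolume $\asymp1$, because $\rho\geq1$. It has $\lambda\gg1$, because $|v\cdot k||k|\gg1$ for $k\neq0$.

At integer points of $V'$ the rank condition gives $\ell_1\in\Z$. As the lower right block is invertible modulo $Q$, the map $(\ell_1,q_1):V'\cap\Z^6\to\Z^2$ is onto, and its kernel is $V\cap\Z^6$. Minimizing the squared length of (\ref{vector}) over real $q'$ gives $\psi^2(\ell_1+zq_1)^2+q_1^2/\psi^2$. So the second lattice is isometric to $\Delta_\psi(z)$.

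Finally, $\ell'=k/Q$ with $k$ ranging over $\Z^2$. Minimizing over real $\ell_1,q_1,q'$ gives $S^2|\ell'_\perp|^2+\psi^2|\ell'_\parallel|^2$, where the components are taken relative to $v$. This is comparable to $\rho^2(k_2-\gamma k_1)^2+|k|^2/\rho^2$. So the third lattice also has $\lambda\gg1$.

The value of $\lambda$ for the whole lattice is at least the least of these three values. This is the lower bound. The plane $V$ and a shortest vector of $V'/V$ span a subgroup of rank $3$ and covolume $\asymp\lambda(\Delta_\psi(z))$. The upper bound follows by Minkowski's theorem.
\end{proof}

The main step is to reach such a window from any bounded position, along a trajectory that stays uniformly bounded.

\begin{lem}\label{stage}
For every $c_1>0$ there is $c>0$ with the following property. Suppose that $S\geq2$, $\lambda(\Lambda_S(X))\geq c_1$ and $\lambda(\Delta_S(\zeta))\geq c_1$. Then for every sufficiently large prime $Q$ there is $X'=X(\Xi,z)$, with $\Xi\in\mathcal R_Q$, such that $|X'-X|\leq3S^{-2}$, $|z-\zeta|\leq2S^{-2}$ and
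$$\lambda(\Lambda_{S'}(X'))\geq c\quad(S\leq S'\leq Q),\qquad\lambda(\Delta_{S'}(z))\geq c\quad(S'\geq S).$$
\end{lem}
\begin{proof}
Implied constants depend only on $c_1$. Let $I_0$ be the interval of radius $S^{-2}$ about $X_{11}$. We choose the other eight entries, denoted $\theta$, so that Proposition~\ref{tree} can choose the first entry in $I_0$.

We use a standard expansion estimate, valid for all $m,n$:
\begin{equation}\label{expansion}
\sup_{|X''|\leq1}|g_\sigma u(X'')\xi|\gg e^{\kappa\sigma}|\xi|\qquad\big(\xi\in\textstyle\bigwedge^k\R^d,\ 0<k<d,\ \sigma\geq0\big).
\end{equation}
To see it, note that for $\xi\neq0$ the span of the vectors $u(X'')\xi$ contains a nonzero vector fixed by this unipotent group. The fixed space is normalized by all diagonal matrices. So it is spanned by the fixed basis vectors $e_A\wedge f_B$, which have $A=[m]$ or $B=\varnothing$ and hence positive rate. Thus the supremum over $|X''|\leq1$ of the positive rate part of $u(X'')\xi$ is a norm in $\xi$, and (\ref{expansion}) follows.

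\medskip
\noindent\textbf{Step 1. Typical entries.} Apply Theorem~\ref{key} to the empty pattern, with $F_0=\{(1,1)\}$, on the cube of radius $S^{-2}$ about $X$. Take $S'=e^kS$ and $H=e^{k/(2M)}$, with $k$ a large integer. By (\ref{expansion}), every $W\neq0,\R^6$ has $\sup h_W(S',\cdot)\gg e^k$ on the cube. With (\ref{easyTrap}), this verifies the hypotheses.

Suppose $\theta$ is such that some $W\neq0,\R^6$ has $h_W(S',\cdot)\leq H$ on the segment $\{\theta\}\times I_0$. Then $W$ is not invariant for the empty pattern, and by (\ref{derivative}) it satisfies (\ref{frozen}) on the whole segment. So such $\theta$ have relative measure $\ll e^{-\alpha k/(2M)}$. Sum this over $k\geq k_0$, and use $\lambda(\Lambda_S(X))\geq c_1$ for $k<k_0$. We obtain a set $\mathcal G$, filling at least half of the eight dimensional cube, such that for $\theta\in\mathcal G$
\begin{equation}\label{early}
\sup\nolimits_{I_0}h_W(S',\cdot)\gg(S'/S)^{1/(2M)}\qquad(W\neq0,\R^6,\ S'\geq S).
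\end{equation}
Let $S_*\geq S^{40}$ be a large number, to be fixed shortly. For $\theta$ within $2S_*^{-2}$ of $\mathcal G$, the bound (\ref{early}) still holds when $S\leq S'\leq S_*$.

\medskip
\noindent\textbf{Step 2. The choice of $\Xi$.} Modulo $Q$, the matrices $Q\Xi$ are
$$\begin{pmatrix}\mathbf aC^{-1}\mathbf b&\mathbf a\\\mathbf b&C\end{pmatrix},$$
with $C$ invertible and the row $\mathbf a$ and the column $\mathbf b$ arbitrary. As $Q\to\infty$, the sets $\mathcal R_Q$ equidistribute modulo $1$ in the nine dimensional torus. Indeed, if a fixed character involves the first entry, then for each $C$ its sum over $\mathbf a$ vanishes for all but one $\mathbf b$. Any other nontrivial character sums to zero over all $(\mathbf a,\mathbf b,C)$, and the singular $C$ form a proportion $O(1/Q)$. Hence for large $Q$, a proportion at least $S^{-18}$ of $\mathcal R_Q$ modulo $1$ has a representative $\Xi$ such that
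\begin{equation}\label{position}
|X_{11}-\Xi_{11}-\zeta|<S^{-2},\ \text{ and the other entries of $\Xi$ are within $S_*^{-2}$ of }\mathcal G.
\end{equation}

Discard $\Xi$ if, for some power of two $N\in[S_*,2Q]$, there is $q'\in\Z^2\setminus Q\Z^2$ with $|q'|\leq N^{1.1}$ such that $\Xi(0,q')$ or $\Xi^{\mathsf T}(0,q')$ is within $6N^{-0.9}$ of $\Z^3$. For fixed $q'$ and uniformly random $(\mathbf a,\mathbf b,C)$, each of these two vectors is uniform in $Q^{-1}\Z^3/\Z^3$. So the discarded proportion is
$$\ll\sum_NN^{2.2}N^{-2.7}\ll S_*^{-1/2}.$$
Fix $S_*$ so large that this is less than $S^{-18}$. For every large $Q$ some $\Xi$ satisfying (\ref{position}) remains. Let $\theta$ consist of the entries of $X(\Xi,z)$ other than the first. They do not depend on $z$, and $\theta$ is within $2S_*^{-2}$ of $\mathcal G$.

\medskip
\noindent\textbf{Step 3. The hypotheses (H1)--(H3).} We check them for $F=F_0=\{(1,1)\}$, $\eps=1/(4M)$ and $S\leq S'\leq Q$, with $c_0$ depending only on $c_1$. For $S'\leq S_*$ they follow from (\ref{early}) and (\ref{easyTrap}).

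Let $S_*\leq S'\leq Q$. A lattice vector (\ref{vector}) at time $S'$, with $q_1=0$ and length at most $(S')^{0.1}$, has $|q'|\leq(S')^{1.1}$ and $|\ell|\leq3(S')^{-0.9}$. By Step 2, $q'\in Q\Z^2$. Then $\ell$ is integral, so $\ell=0$ and the vector comes from $V$. By (\ref{plane}) with $\rho\leq1$, the nonzero lattice vectors of $V$ have length at least $1$, and $e_1$ has distance at least $1/3$ from their span. Minkowski's second theorem now gives:
\begin{enumerate}
\item[($*$)] If $U\subseteq\ker q_1$, then $h_U(S')\gg1$. Moreover, either $h_U(S')\gg(S')^{0.1}$ or $\dist(e_1,U(S'))\geq1/3$.
\end{enumerate}
The lattice dual to $\Lambda_{S'}(X(\Xi,z))$ is $\Lambda_{S'}(X(\Xi^{\mathsf T},z))$, after exchanging the two blocks of coordinates and changing a sign. A rational subspace and its annihilator have the same covolume. So the same argument for $\Xi^{\mathsf T}$ gives:
\begin{enumerate}
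\item[($**$)] If $e_1\in U$, then $h_U(S')\gg1$. Moreover, either $h_U(S')\gg(S')^{0.1}$ or $\|q_1|_{U(S')}\|\geq1/3$.
\end{enumerate}
Every invariant subspace is of one of these two kinds, which proves (H1). If $W$ is not invariant, then $e_1\wedge\iota_1w$ is a nonzero integer vector representing a subspace of $\ker q_1$ that contains $e_1$. By ($*$) and (\ref{derivative}),
$$\sup\nolimits_{I_0}h_W(S',\cdot)\gg S^{-2}(S')^{0.1}\geq(S')^{0.05},$$
which proves (H2). In an $H$-trap we have $Y\subseteq\ker q_1$ and $e_1\in Z$. If $H$ is large and $H\leq(S')^{0.05}$, the second alternatives in ($*$) and ($**$) must hold for $Y$ and $Z$. By (\ref{angles}) and alignment, $1\in A$ and $1\in B$. This contradicts the definition of a trap and proves (H3).

\medskip
\noindent\textbf{Step 4. The first entry.} Take a tree-like family in $I_0$ with a large step $T$, depending only on $c_1$. Proposition~\ref{tree} gives a subfamily such that the first required bound holds for $z=x-\Xi_{11}$, whenever $x$ is a limit point.

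The same family, translated by $-\Xi_{11}$, is a tree-like family with step $T/3$ for $m=n=1$ and the empty pattern. By (\ref{position}) its root is centered within $S^{-2}$ of $\zeta$. So (\ref{expansion}) and (\ref{easyTrap}) give (H1)--(H3) for all $S'\geq S$, and Proposition~\ref{tree} provides a subfamily for the second bound. Each subfamily keeps more than two thirds of the children of each of its boxes, so they have a common branch. Its limit point gives $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Enumerate $\Q=\{\xi_1,\xi_2,\dots\}$, and let $k_j$ be the denominator of $\xi_j$. Let $\zeta_j$ be the number whose continued fraction is that of $\xi_j$ followed by $1,1,1,\dots$. Then
\begin{equation}\label{noble}
|\zeta_j-\xi_j|\leq k_j^{-2},\qquad\lambda(\Delta_\psi(\zeta_j))\gg1\quad(\psi\geq k_j),
\end{equation}
with an absolute constant. Indeed, such a $\psi$ lies between two consecutive denominators of convergents whose ratio is at most $2$, and these convergents give a basis of bounded length.

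Put $\phi_j=k_j$ for part (a), and $\phi_j=1$ for part (b). Let $c_1$ be a small absolute constant. We construct matrices $X_j$ and times $S_j\geq\max\{2,k_j\}$ with $\lambda(\Lambda_{S_j}(X_j))\geq c_1$, starting from $X_1=\gamma\,\mathrm{Id}$. Given $X_j$ and $S_j$, apply Lemma~\ref{stage} with $\zeta=\zeta_j$ and a prime $Q_j\geq S_j$ so large that
$$S_{j+1}:=Q_j^2/\phi_j\geq\max\{2S_j,\,k_{j+1}\}.$$
This gives $X_{j+1}=X(\Xi_j,z_j)$. We have $\lambda(\Delta_{\phi_j}(z_j))\gg1$ with an absolute constant. This is trivial if $\phi_j=1$, and follows from (\ref{noble}) and $|z_j-\zeta_j|\leq2k_j^{-2}$ if $\phi_j=k_j$. So Lemma~\ref{window} gives $\lambda(\Lambda_{S_{j+1}}(X_{j+1}))\geq c_1$, provided $c_1$ was chosen small enough, and the induction continues with the same constants.

The matrices $X_j$ converge to some $X$, and $|X-X_{j+1}|\ll S_{j+1}^{-2}$. Therefore, uniformly in $y\in\R$,
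\begin{equation}\label{limit}
\lambda\big(\Lambda_S(X+yE_{11})\big)\asymp\lambda\big(\Lambda_S(X(\Xi_j,z_j+y))\big)\qquad(S\leq S_{j+1}).
\end{equation}
In particular $\lambda(\Lambda_S(X))\gg1$ for $S_j\leq S\leq Q_j$.

Let $y$ be irrational. For infinitely many $j$ we have $|y+\xi_j|\leq k_j^{-2}$, and then $|z_j+y|\leq4k_j^{-2}$. The lattice $\Delta_{k_j}(z_j+y)$ contains the vector $(k_j(z_j+y),1/k_j)$, of length at most $5/k_j$. Use Lemma~\ref{window} and (\ref{limit}) at $S=Q_j^2/k_j$. Since $k_j\to\infty$ along these $j$, the matrix $X+yE_{11}$ is not badly approximable. For rational $y$ the lattices of $X$ and $X+yE_{11}$ are commensurable, with indices independent of $S$. So one of these matrices is badly approximable exactly when the other is.

In part (a), $\lambda(\Delta_\psi(z_j))\gg1$ for all $\psi\geq k_j$. For $\psi\leq S_j$ this follows from (\ref{noble}), and for $\psi\geq S_j$ from Lemma~\ref{stage}. By Lemma~\ref{window} and (\ref{limit}), $\lambda(\Lambda_S(X))\gg1$ also for $Q_j\leq S\leq S_{j+1}$. So $X$ is badly approximable, and (a) is proved.

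In part (b), take $j$ with $\xi_j=1/N$. Then $|z_j|\leq4/N$, so $\lambda(\Delta_{\sqrt N}(z_j))\leq5/\sqrt N$. The time $S=Q_j^2/\sqrt N$ now lies in $[Q_j,S_{j+1}]$. Letting $N\to\infty$, we see that $X$ is not badly approximable, and hence no $X+yE_{11}$ is. It remains to check (\ref{eachTime}). For $S\leq S_1$ and for $S_j\leq S\leq Q_j$, take $y=0$. For $Q_j\leq S\leq Q_j^2$, take $y=\gamma-z_j$ and use Lemma~\ref{window} and (\ref{limit}).
\end{proof}

\appendix
\gdef\thesection{Appendix \Alph{section}}
\section{Nondivergence For All Covolumes}
Lemma~\ref{nondiv} is a variant of the nondivergence theorem of de Saxc\'e \cite{dS}. We derive it from the usual estimate for shortest vectors, \cite[Theorem 4.3]{KLW} and \cite[Theorem 2.2]{K08}, which we use in the following form.

\begin{quote}
Let $|\cdot|_x$ be Euclidean norms on $\R^k$, $k\leq d$, depending continuously on $x$. Suppose that the squared covolume of each subgroup of $\Z^k$ is a polynomial in $x$ of degree at most $d^2$, with supremum $\gg1$ on the box $I$. Then the set of $x\in I$ for which $\Z^k$ has a nonzero vector of norm less than $\eps$ has measure $\ll\eps^\alpha\mu(I)$.
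\end{quote}
To obtain this form, rescale $I$ to the unit cube. Balls for the maximum norm then correspond to cubes in (M2), and to products of intervals in (M1). The doubling property and (\ref{good}) hold for these sets with constants independent of $I$, for the reasons given in Section~\ref{mainTheorem}. Also, (\ref{good}) makes suprema over $I$ and over $I\cap\supp\mu$ comparable. These are the hypotheses of the cited theorems.

\begin{proof}[Proof of Lemma~\ref{nondiv}]
We may assume $\eps<1$. Write $h_W(x)=|Gu(\theta+x)w|$. Its square is a polynomial of degree at most $d$. Let $Y$ minimize $\sup_Ih_Y$, and call the minimum $\delta$. Consider the lattice induced by $Gu(\theta+x)\Z^d$ on the quotient by $Y$, and the dual of the lattice induced on $Y$. Multiply both by $h_Y(x)/\delta$, which is at most $1$ on $I$.

A primitive subgroup of rank $i\geq1$ corresponds to some $W\supset Y$ in the first lattice, and to the annihilator of some $W\subset Y$ in the second. In both cases its covolume is
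$$h_W(x)\,h_Y(x)^{i-1}\delta^{-i}.$$
The supremum of this product over $I$ is comparable to the product of the suprema, so it is $\gg1$. Apply the quoted estimate to both lattices, and (\ref{good}) to $h_Y^2$. Outside a set of measure $\ll\eps^\alpha\mu(I)$, both lattices have $\lambda\geq\eps$, and $h_Y(x)\geq\eps\delta$. For such $x$, Minkowski's theorem gives $h_W(x)\gg\eps^dh_Y(x)$ whenever $W\supseteq Y$ or $W\subseteq Y$. For arbitrary $W$, (\ref{submod}) then yields
$$h_W(x)\geq\frac{h_{W+Y}(x)\,h_{W\cap Y}(x)}{h_Y(x)}\gg\eps^{2d+1}\delta.$$
This is the lemma, with $\alpha$ replaced by $\alpha/(2d+1)$.
\end{proof}

\end{document}
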